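\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=1.0in]{geometry}

\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\FIND}{\mathrm{FIND1}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Sublinear Pseudo-Deterministic Proofs for Finding a One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the problem $\FIND$, we have query access to an $N$-bit string in which at least half of the bits are ones, and we must locate a one. Goldwasser, Impagliazzo, Pitassi and Santhanam conjectured that locating a \emph{canonical} one takes $\Omega(N)$ randomized queries. As a route to this conjecture they posed the \emph{hypercube coloring problem}: if every nonzero string is colored by the position of one of its ones, how sensitive must the coloring be at some string with at least $N/2$ ones? They proved a bound of $\Omega(\sqrt N)$ and left open whether the answer is linear.

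We show that it is not, by constructing a short pseudo-deterministic proof. Our results are as follows:
\begin{itemize}
\item
There is a coloring under which every string with at least $N^{2/3}$ ones has a certificate of size $O(N^{2/3}\log^3 N)$. The same bound therefore holds for its sensitivity and block sensitivity at these strings.
\item
An untrusted prover can convince a deterministic verifier of a canonical solution to $\FIND$ with $O(N^{2/3}\log^3 N)$ queries. If only $d$ ones are promised, $O(d\log N+N\log^3N/\sqrt d)$ queries suffice.
\item
Every search problem on $n$ bits that can be solved by a randomized algorithm, and checked by a deterministic one, with polylogarithmically many queries has a pseudo-deterministic proof with $\widetilde O(n^{2/3})$ queries. The same holds in two-party communication.
\end{itemize}
The conjecture for algorithms without a prover remains open. Our results show that no argument based on sensitivity, block sensitivity or certificate complexity can prove it.
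\end{abstract}

\section{Introduction}

In \cite{GIPS}, Goldwasser, Impagliazzo, Pitassi and Santhanam singled out the search problem $\FIND$: given query access to $x\in\{0,1\}^N$ with at least $N/2$ ones, output a position $i$ with $x_i=1$. A randomized algorithm needs only constantly many queries, and a deterministic one needs about $N/2$. The interesting case is that of \emph{pseudo-deterministic} algorithms \cite{GG11}, which may toss coins but must, for each input, return one fixed answer with high probability. The problem is complete for this question, in the sense that every search problem with a fast randomized algorithm and easily checked solutions reduces to it.

The lower bound of \cite{GIPS} for pseudo-deterministic algorithms is $\Omega(\sqrt N)$, and they conjectured that the truth is $\Omega(N)$. They also isolated a combinatorial question behind their bound. A rule for choosing canonical answers is a coloring of the hypercube in which each nonzero string is colored by the position of one of its ones. If the color of $x$ can be changed by flipping any one of $k$ disjoint blocks of bits, then an algorithm following the rule makes $\Omega(k)$ queries on $x$. The \emph{hypercube coloring problem} asks for the largest $k$ such that every coloring has such a string $x$ with at least $N/2$ ones. The answer was known to lie between $\Omega(\sqrt N)$ and $N$, and a linear answer would prove the conjecture.

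The obvious rules all have linear sensitivity. Under the rule ``take the first one'', the string $0^{N/2}1^{N/2}$ is sensitive to each of its zeros. Under the rule ``go to the half with more ones, and recurse'', a tie is sensitive to a constant fraction of the bits. To our knowledge, no rule with sensitivity $o(N)$ was known.

In this work we construct such a rule. We approach the problem through the \emph{pseudo-deterministic proofs} of Goldwasser, Grossman and Holden \cite{GGH}, in which an untrusted prover helps a verifier to reach the canonical solution and cannot lead it to any other. If such a proof can be checked by reading $k$ bits, then the block sensitivity of the canonical solution is at most $k$.

\subsection{Our Contribution}

The protocols of \cite{GGH} for graph isomorphism and for $\NL$ share one plan. The solutions are ordered, and the extreme one is declared canonical. The prover exhibits it, and then refutes all of the competitors that would have beaten it. Applied to $\FIND$ with the usual order, this plan gives the rule ``take the first one''. There may be $N/2$ competitors, and each costs a query to refute.

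We keep the plan, but we let the set of competitors depend on the input. We arrange that a small number of ones refutes almost all competitors at once.

\medskip
\noindent{\bf Choosing the Canonical Solution:}
Call a position \emph{sparse} if the stretches of the input that end just before it contain few ones. The number of ones allowed grows with the length of the stretch, and is always less than a parameter $d$. The first one of the input is sparse, and a sparse zero is followed by another sparse position. No position after the $d$-th one is sparse. Hence the last sparse position holds a one, and the prover can show that nothing later is sparse by pointing to the first $d$ ones.

The expensive step is to prove that a position \emph{is} sparse, since this is an upper bound on a number of ones. We therefore replace sparseness by a weaker property, \emph{eligibility}, which is proved by showing that a few small prescribed sets, called \emph{guards}, contain only zeros. An input can make any particular position eligible by placing zeros on its guards, whether or not that position is sparse. We do not try to prevent this. The canonical solution is the last eligible one, whatever the reason for its eligibility.

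The prover must now also deal with the positions that are eligible without being sparse, and the main work is to show that these are few. Those that are far from sparse are few because the guards are random. Those that are nearly sparse are few because the allowance is a strictly convex function of the length. Indeed, to stay just above its allowance on a long stretch, the input would have to place ones at a rate that breaks its allowance on a shorter stretch.

\medskip
\noindent{\bf Our Results}

\begin{itemize}
\item
For every $d$, there is a coloring under which each string with at least $d$ ones has a certificate of size $O(d\log N+N\log^3 N/\sqrt d)$ (Theorem \ref{thm:main}). The certificate forces the color of every string that agrees with it, including strings with few ones.
\item
The answer to the hypercube coloring problem is $O(N^{2/3}\log^3N)$, so it is not linear. The same bound holds for the number of queries in a pseudo-deterministic $\NP$ proof for $\FIND$ (Corollary \ref{cor:main}).
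\item
Through the completeness of $\FIND$, the bound extends to all randomized search problems with easily checked solutions, in both query and communication complexity (Section \ref{sec:other}).
\end{itemize}

Two questions are left open. We do not determine the exact exponent for the coloring problem, which lies between $1/2$ and $2/3$. We also do not give a sublinear algorithm that works without a prover, so the conjecture of \cite{GIPS} on algorithms is neither proved nor refuted here.

\subsection{Other Related Work}

Goldreich, Goldwasser and Ron \cite{GGR} began the study of pseudo-deterministic query complexity, and separated it from randomized query complexity. The $\Omega(\sqrt N)$ bound of \cite{GIPS} uses Huang's sensitivity theorem \cite{Huang}. Chattopadhyay, Dahiya and Mahajan \cite{CDM} later gave a combinatorial treatment of lower bounds for the coloring problem. More recent work studies pseudo-determinism for quantum query algorithms \cite{AGL} and in communication complexity \cite{Watson}. Goemans, Goldwasser and Holden \cite{GGH2} study pseudo-deterministic proofs with efficient provers, where the verifier reads the whole input.

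Several of our ingredients have relatives elsewhere. Positions all of whose neighboring stretches are sparse appear in the work of Erd\H{o}s, Graham and Szemer\'edi on graphs with long paths \cite{EGS}. We track only polylogarithmically many stretches for each position, in the manner of sliding-window algorithms \cite{DGIM}. Our families of guards are random covering designs, obtained by the usual probabilistic argument \cite{ES}. Random set systems are also used to build functions with unexpectedly small certificates by Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{BBGJK}.

\section{Definitions}

In this section, we define pseudo-deterministic proofs in the query model and relate them to colorings. We write $[N]=\{1,\dots,N\}$, and we identify a string in $\{0,1\}^N$ with the set $Y\subseteq[N]$ of its ones. For integers $s<t$ we write $[s,t)=\{s,\dots,t-1\}$ and $Y[s,t)=Y\cap[s,t)$.

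\begin{definition}[$\FIND$]
In the problem $\FIND_{N,d}$, the input is a set $Y\subseteq[N]$ with $|Y|\ge d$, and the solutions are the elements of $Y$. We write $\FIND$ for the case $d=\lceil N/2\rceil$.
\end{definition}

The next definition is the query version of pseudo-deterministic $\NP$ from \cite{GGH}. As usual in this model, we count queries and do not restrict computation.

\begin{definition}[Pseudo-deterministic $\NP$ proof]
A \emph{pseudo-deterministic $\NP$ proof with $q$ queries} for a search problem is a deterministic verifier $V$ that receives a message $M$ and makes at most $q$ queries to the input $x$. For each $x$ in the promise, there must be a solution $s(x)$ such that:
\begin{enumerate}
\item
$V^x(M)=s(x)$ for some message $M$.
\item
$V^x(M')\in\{s(x),\bot\}$ for every message $M'$.
\end{enumerate}
\end{definition}

\begin{definition}[Proper coloring \cite{GIPS}]
A \emph{proper coloring} is a function $\varphi$ on the nonempty subsets of $[N]$ such that $\varphi(Y)\in Y$ for all $Y$. The \emph{block sensitivity} of $\varphi$ at $Y$ is the largest number of disjoint sets $S\subseteq [N]$ such that $Y\triangle S$ is nonempty and $\varphi(Y\triangle S)\ne\varphi(Y)$. The \emph{sensitivity} is defined in the same way with $|S|=1$.
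\end{definition}

\begin{definition}[Certificate]
A \emph{certificate} for $\varphi$ at $Y$ is a pair $(P,Q)$ with $\varphi(Y)\in P\subseteq Y$ and $Q\cap Y=\emptyset$, such that $\varphi(Y')=\varphi(Y)$ whenever $P\subseteq Y'$ and $Q\cap Y'=\emptyset$. Its \emph{size} is $|P|+|Q|$.
\end{definition}

In other words, $P$ lists ones and $Q$ lists zeros that together force the color.

\section{Sparse positions}\label{sec:sparse}

In this section, we define sparse positions and show that few positions can narrowly fail to be sparse. No randomness is involved.

Throughout this section and the next, let $\lambda=\lceil\log_2N\rceil$ and let $d$ be an integer with $256\lambda^2\le d\le N$. Put
\[
\varepsilon=\frac1{\sqrt d}\le\frac1{16\lambda},
\qquad
\rho(L)=\frac d4\left(\frac LN\right)^{1+1/\lambda}\quad\text{for real }L\ge0.
\]
The number $\rho(L)$ is the allowance of ones for a stretch of length $L$. Since $N^{1/\lambda}\le2$, we have
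\begin{equation}\label{eq:rho}
\frac{dL}{8N}\le\rho(L)\le\frac{dL}{4N}\qquad\text{for }1\le L\le N.
\end{equation}

We will examine only a few of the stretches that end at a given position. For a positive integer $L$, let $\sigma(L)$ be the largest power of two that is at most $\max\{1,L/(16\lambda)\}$. Then $L/(32\lambda)<\sigma(L)\le L$, and $\sigma(L)$ divides $\sigma(L')$ whenever $L\le L'$.

\begin{definition}[Anchor]
For $1\le s<t\le N$, we say that $s$ is an \emph{anchor} of $t$ if $\sigma(t-s)$ divides $s-1$. In that case we call $[s,t)$ a \emph{window} of $t$. The \emph{scale} of the window is the integer $i\in\{0,\dots,\lambda-1\}$ with $2^i\le t-s<2^{i+1}$.
\end{definition}

Note that $1$ is an anchor of every $t\ge2$, and that position $1$ has no anchors.

\begin{lemma}\label{lem:anchors}
The following hold.
\begin{enumerate}
\item[(a)] Every anchor of $t+1$, other than $t$, is an anchor of $t$.
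\item[(b)] Every position has at most $32\lambda^2$ anchors.
\item[(c)] At most $64\lambda N/2^i$ positions are the left end of some window of scale $i$.
\item[(d)] For $1\le u<t\le N$, there is an anchor $s\le u$ of $t$ with $t-s\le(1+\frac1{8\lambda})(t-u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\sigma(t-s)$ divides $\sigma(t+1-s)$.

If $[s,t)$ is a window of scale $i$, then $\sigma(2^i)$ divides $s-1$. For fixed $t$, such an $s$ lies in a range of $2^i$ consecutive integers. This leaves at most $2^i/\sigma(2^i)<32\lambda$ choices at each of the $\lambda$ scales, which gives (b). If $t$ is not fixed, there are at most $\lceil N/\sigma(2^i)\rceil\le 2N/\sigma(2^i)\le64\lambda N/2^i$ choices, which gives (c).

For (d), let $\Lambda=t-u$ and $p=\sigma(2\Lambda)$, so that $p-1\le\Lambda/(8\lambda)$. Let $s$ be the largest integer such that $s\le u$ and $p$ divides $s-1$. Then $s\ge1$ and $t-s\le\Lambda+p-1\le(1+\frac1{8\lambda})\Lambda$. In particular $t-s\le2\Lambda$, so $\sigma(t-s)$ divides $p$, and hence divides $s-1$.
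\end{proof}

\begin{definition}[Sparse position]
Let $Y\subseteq[N]$ and $t\in[N]$.
\begin{enumerate}
\item $t$ is \emph{sparse} for $Y$ if $|Y\cap W|\le\rho(|W|)$ for every window $W$ of $t$.
\item $t$ is \emph{almost sparse} for $Y$ if $|Y\cap W|\le(1+\varepsilon)\rho(|W|)$ for every window $W$ of $t$.
\item $t$ is \emph{borderline} for $Y$ if it is almost sparse but not sparse.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:persist}
If $t<N$ is sparse for $Y$ and $t\notin Y$, then $t+1$ is sparse for $Y$.
\end{lemma}

\begin{proof}
Let $s$ be an anchor of $t+1$. If $s=t$, then $Y[s,t+1)$ is empty. Otherwise $s$ is an anchor of $t$ by Lemma \ref{lem:anchors}(a), and $|Y[s,t+1)|=|Y[s,t)|\le\rho(t-s)\le\rho(t+1-s)$.
\end{proof}

The next lemma is the reason for the exponent $1+1/\lambda$ in the allowance.

\begin{lemma}\label{lem:border}
For every $Y\subseteq[N]$, at most $256\,\varepsilon\lambda^3N+128\,\lambda d$ positions are borderline for $Y$.
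\end{lemma}

\begin{proof}
For each borderline position $t$, choose a window $[s,t)$ with $|Y[s,t)|>\rho(t-s)$. Charge $t$ to the pair $(s,i)$, where $i$ is the scale of this window.

We first show that positions charged to the same pair are close together. Let $t<t'$ both be charged to $(s,i)$, and put $L=t-s$ and $\Lambda=t'-t$. Since the two windows have the same scale, $\Lambda<2^i\le L$. The window $[s,t')$ exceeds its allowance, and $t$ is almost sparse. Using $(1+z)^{1+1/\lambda}\ge1+(1+1/\lambda)z$ with $z=\Lambda/L$, we get
\begin{equation}\label{eq:lower}
|Y[t,t')|>\rho(L+\Lambda)-(1+\varepsilon)\rho(L)\ge\left(\Big(1+\frac1\lambda\Big)\frac\Lambda L-\varepsilon\right)\rho(L).
\end{equation}
On the other hand, by Lemma \ref{lem:anchors}(d), the interval $[t,t')$ lies in a window of $t'$ of length at most $(1+\frac1{8\lambda})\Lambda$. Since $t'$ is almost sparse and $\Lambda\le L$,
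\begin{equation}\label{eq:upper}
|Y[t,t')|\le(1+\varepsilon)\,\rho\Big(\big(1+\tfrac1{8\lambda}\big)\Lambda\Big)
\le(1+\varepsilon)\Big(1+\frac1{8\lambda}\Big)^2\,\frac\Lambda L\,\rho(L)
\le\Big(1+\frac1{2\lambda}\Big)\frac\Lambda L\,\rho(L).
\end{equation}
The last step uses $\varepsilon\le\frac1{16\lambda}$ and $e^{5/(16\lambda)}\le1+\frac1{2\lambda}$. Comparing (\ref{eq:lower}) with (\ref{eq:upper}) gives $\Lambda<2\varepsilon\lambda L<4\varepsilon\lambda2^i$. So at most $4\varepsilon\lambda2^i+1$ positions are charged to $(s,i)$.

Next, small scales are never charged. A chosen window of length $L$ contains at least one element of $Y$, and it contains at most $2\rho(L)\le dL/(2N)$ elements. Hence $L\ge2N/d$, and its scale satisfies $2^i>N/d$.

By Lemma \ref{lem:anchors}(c), the number of borderline positions is therefore at most
\[
\sum_{\substack{0\le i<\lambda\\2^i>N/d}}\frac{64\lambda N}{2^i}\,\big(4\varepsilon\lambda2^i+1\big)\le256\,\varepsilon\lambda^3N+128\,\lambda d.\qedhere
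\]
\end{proof}

We will also need to replace a set by a small subset that still overfills given intervals.

\begin{lemma}\label{lem:thin}
Let $Y\subseteq[N]$, and let $\mathcal W$ be a family of nonempty intervals in $[N]$. There is a set $C\subseteq Y$ with $|C|\le d+|\mathcal W|$ such that every $W\in\mathcal W$ satisfies
\[
C\cap W=Y\cap W\qquad\text{or}\qquad|C\cap W|>2\rho(|W|).
\]
\end{lemma}

\begin{proof}
The set $Y$ itself has the displayed property for all $W\in\mathcal W$. Let $C\subseteq Y$ be minimal with this property. Call $W\in\mathcal W$ \emph{tight} if $|C\cap W|\le2\rho(|W|)+1$. Removing any $u\in C$ breaks the property for some $W$, and this $W$ contains $u$ and is tight. So the tight intervals cover $C$.

Take a minimal subfamily of the tight intervals with the same union. Among three intervals with a common point, one lies in the union of the other two. Hence no point lies in three members of the subfamily, and their lengths sum to at most $2N$. By (\ref{eq:rho}), we get $|C|\le2\cdot\frac d{4N}\cdot2N+|\mathcal W|$.
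\end{proof}

\section{Pseudo-deterministic $\NP$ proof for $\FIND$}\label{sec:main}

In this section, we define the coloring and construct its certificates. We begin by attaching a list of guards to each window. A guard with no ones will serve as a short, and occasionally misleading, proof that the window is within its allowance. Let
\[
g=\left\lceil\frac{40\lambda N}{\sqrt d}\right\rceil.
\]

\begin{definition}[Guard system]
A \emph{guard system} assigns to every window $W$ a finite list of subsets of $W$, each of size at most $g$, called the \emph{guards} of $W$. A guard $G$ of $W$ is \emph{stray} for a set $B\subseteq[N]$ if
\[
G\cap B=\emptyset\qquad\text{and}\qquad|B\cap W|>(1+\varepsilon)\rho(|W|).
\]
Different entries of the lists count as different guards, even if they are equal as sets.
\end{definition}

\begin{lemma}\label{lem:guards}
There is a guard system with the following properties.
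\begin{enumerate}
\item[(G1)] For every $Y\subseteq[N]$ and every window $W$ with $|Y\cap W|\le\rho(|W|)$, some guard of $W$ is disjoint from $Y$.
\item[(G2)] Every $B\subseteq[N]$ has at most $|B|$ stray guards, counted over all windows together.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a window $W$ of length $L$. Put $r=\lfloor\rho(L)\rfloor$, so that $r\le L/4$ by (\ref{eq:rho}), and put $\pi=(1-r/L)^g$. Give $W$ a list of $\lceil2N/\pi\rceil\le3N/\pi$ guards. Each guard is the set of values of $g$ uniform samples from $W$, and all samples are independent. There are fewer than $N^2$ windows.

If $|Y\cap W|\le r$, then each guard of $W$ misses $Y$ with probability at least $\pi$. So all of them meet $Y$ with probability at most $e^{-2N}$. By a union bound, (G1) fails with probability at most $N^22^Ne^{-2N}<1/2$.

Now fix $B$, and let $W$ be a window of length $L$ with $h=|B\cap W|>(1+\varepsilon)\rho(L)$. By (\ref{eq:rho}), we have $(h-r)/L>\varepsilon d/(8N)=\sqrt d/(8N)$. A given guard of $W$ misses $B$ with probability
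\[
\Big(1-\frac hL\Big)^g\le\Big(1-\frac rL\Big)^g\Big(1-\frac{h-r}L\Big)^g\le\pi\,e^{-g\sqrt d/(8N)}\le\pi\,e^{-5\lambda}\le\pi N^{-5}.
\]
Summing over guards and windows, the expected number $\mu$ of stray guards for $B$ is at most $N^2\cdot3N\cdot N^{-5}=3/N^2$. The guards are independent, so the probability that at least $m+1$ of them are stray for $B$ is at most $\mu^{m+1}$. There are at most $N^m$ sets of size $m$. Hence (G2) fails with probability at most
\[
\sum_{m\ge0}N^m\Big(\frac3{N^2}\Big)^{m+1}<\frac12.
\]
Some choice of guards therefore has both properties.
\end{proof}

Fix a guard system as in Lemma \ref{lem:guards}.

\begin{definition}[Eligible position]
A position $t$ is \emph{eligible} for $Y$ if every window of $t$ has a guard disjoint from $Y$. For nonempty $Y$, let $\varphi(Y)$ be the largest element of $Y$ that is eligible for $Y$.
\end{definition}

By (G1), every sparse position is eligible. The smallest element of $Y$ is sparse for $Y$, so $\varphi$ is well defined and is a proper coloring. Eligibility is also monotone: if $B\subseteq Y$ and $t$ is eligible for $Y$, then $t$ is eligible for $B$. This is what lets the prover refute competitors by showing only some of the ones.

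The next lemma says that the first $d$ ones already refute almost all of the competitors.

\begin{lemma}\label{lem:few}
Let $|Y|\ge d$, let $y=\varphi(Y)$, and let $B$ consist of the $d$ smallest elements of $Y$. Let $E$ be the set of positions $t>y$ that are eligible for $B$. Then
\[
|E|\le256\,\varepsilon\lambda^3N+129\,\lambda d.
\]
\end{lemma}

\begin{proof}
We first show that no position $t>y$ is sparse for $B$. Let $b=\max B$.

If $t>b$, then the window $[1,t)$ contains $d>\rho(t-1)$ elements of $B$, so $t$ is not sparse for $B$.

Suppose that $y<t\le b$ and that $t$ is sparse for $B$. Since $B[1,t)=Y[1,t)$, the position $t$ is also sparse for $Y$. Let $t'$ be the smallest element of $Y$ with $t'\ge t$, which exists because $b\in Y$. By repeated use of Lemma \ref{lem:persist}, $t'$ is sparse for $Y$, and hence eligible for $Y$. As $t'>y$, this contradicts the definition of $y$.

Every $t\in E$ is therefore either borderline for $B$ or not almost sparse for $B$. Lemma \ref{lem:border} bounds the number of positions of the first kind. A position $t$ of the second kind has a window $W$ with $|B\cap W|>(1+\varepsilon)\rho(|W|)$. Since $t$ is eligible for $B$, some guard of $W$ misses $B$, and that guard is stray for $B$. Different positions have different windows, so by (G2) there are at most $d$ positions of the second kind.
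\end{proof}

We can now prove the main theorem. In its statement, $d$ is unrestricted.

\begin{theorem}\label{thm:main}
For all integers $N\ge2$ and $1\le d\le N$, there is a proper coloring $\varphi$ such that every $Y\subseteq[N]$ with $|Y|\ge d$ has a certificate of size
\[
O\!\left(d\log N+\frac{N\log^3N}{\sqrt d}\right).
\]
\end{theorem}

\begin{proof}
If $d<256\lambda^2$, then the stated bound is $\Omega(N)$, and any proper coloring will do. Otherwise, take the coloring $\varphi$ defined above. Fix $Y$ with $|Y|\ge d$, and let $y$, $B$ and $E$ be as in Lemma \ref{lem:few}. The certificate has to show that $y$ is eligible, and it has to refute each competitor in $E$.

\medskip
\noindent\emph{The zeros.} For each window of $y$, choose a guard that is disjoint from $Y$. Let $Q$ be the union of these guards and the set $E\setminus Y$. Then $Q\cap Y=\emptyset$, and by Lemma \ref{lem:anchors}(b),
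\[
|Q|\le32\lambda^2g+|E|.
\]

\noindent\emph{The ones.} Each $t\in E\cap Y$ is an element of $Y$ larger than $y$, so it is not eligible for $Y$. Choose a window $W_t$ of $t$ all of whose guards meet $Y$. Apply Lemma \ref{lem:thin} to $Y$ and these windows, to obtain $C\subseteq Y$ with $|C|\le d+|E|$. For each guard that is stray for $C$ and meets $Y$, choose one element of $Y$ in that guard. Let $D$ be the set of chosen elements. By (G2), we have $|D|\le|C|$. Put
\[
P=\{y\}\cup B\cup C\cup D.
\]
Then $P\subseteq Y$ and $|P|\le1+3d+2|E|$.

We claim that for each $t\in E\cap Y$, every guard $G$ of $W_t$ meets $P$. We know that $G$ meets $Y$. If $C\cap W_t=Y\cap W_t$, then $G$ meets $C$. Otherwise $|C\cap W_t|>2\rho(|W_t|)\ge(1+\varepsilon)\rho(|W_t|)$. In that case either $G$ meets $C$, or $G$ is stray for $C$ and so meets $D$. This proves the claim.

\medskip
\noindent\emph{Soundness.} Let $Y'$ be any set with $P\subseteq Y'$ and $Q\cap Y'=\emptyset$. Then $y\in Y'$. The guards placed in $Q$ show that $y$ is eligible for $Y'$.

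Suppose that some $t\in Y'$ with $t>y$ is eligible for $Y'$. Since $B\subseteq Y'$, the position $t$ is eligible for $B$, so $t\in E$. Since $t\in Y'$, we have $t\notin Q$, so $t\in E\cap Y$. By the claim, every guard of $W_t$ meets $P\subseteq Y'$. Thus $t$ is not eligible for $Y'$, a contradiction. Hence $\varphi(Y')=y$, and $(P,Q)$ is a certificate.

\medskip
\noindent\emph{Size.} By Lemma \ref{lem:few} and the values of $g$ and $\varepsilon$,
\[
|P|+|Q|\le1+3d+3|E|+32\lambda^2g=O\big(\lambda d+\lambda^3N/\sqrt d\,\big).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:main}
For every $N\ge2$, the following hold.
\begin{enumerate}
\item
There is a proper coloring whose sensitivity and block sensitivity are $O(N^{2/3}\log^3N)$ at every string with at least $N^{2/3}$ ones.
\item
$\FIND_{N,d}$ has a pseudo-deterministic $\NP$ proof with $O(d\log N+N\log^3N/\sqrt d)$ queries. $\FIND$ has one with $O(N^{2/3}\log^3N)$ queries.
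\end{enumerate}
\end{corollary}

\begin{proof}
For the first part, apply Theorem \ref{thm:main} with $d=\lceil N^{2/3}\rceil$. A block that changes the color of $Y$ must meet $P\cup Q$. So there are at most $|P|+|Q|$ disjoint such blocks.

For the second part, the prover sends a triple $(y,P,Q)$. The verifier rejects if $|P|+|Q|$ exceeds the bound of Theorem \ref{thm:main} or if $y\notin P$. Without making any queries, it checks that $\varphi(Y')=y$ for all $Y'$ with $P\subseteq Y'$ and $Q\cap Y'=\emptyset$. It then checks that the input is one on $P$ and zero on $Q$. It outputs $y$ if all checks pass, and $\bot$ otherwise. Any output other than $\bot$ equals $\varphi(Y)$, and by Theorem \ref{thm:main} some message is accepted. For $\FIND$, take $d=\lceil N^{2/3}\rceil$, which is at most $\lceil N/2\rceil$ once $N\ge8$.
\end{proof}

We note that the verifier is sound on every input, whether or not the promise holds. The promise is needed only for a short proof to exist.

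\section{Lower bounds on pseudo-deterministic $\NP$ proofs}

In this section, we record two lower bounds for comparison with Corollary \ref{cor:main}. Both follow from standard arguments, and we do not claim them as new. The first uses the conflicting-certificates argument of Blum and Impagliazzo \cite{BI}, and has the same order as the bound of \cite{GIPS}. The second is a tournament argument of the kind used in \cite{HNOS,GGH}.

\begin{proposition}\label{prop:lower}
A pseudo-deterministic $\NP$ proof for $\FIND$ makes $\Omega(\sqrt N)$ queries. One for $\FIND_{N,d}$ makes at least $(\lfloor N/d\rfloor-1)/2$ queries.
\end{proposition}

\begin{proof}
Let the verifier make $q$ queries, and put $c=q+1$. For each input $Y$ in the promise, fix an accepting run. Let $Q(Y)$ be the set of zeros it reads, and let $P(Y)$ consist of the ones it reads together with its output. Two runs with different outputs cannot both be consistent with a single input in the promise.

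For $\FIND$, let $Y_0=[N]$ and $Y_{j+1}=Y_j\setminus P(Y_j)$. The sets $P(Y_j)$ are disjoint, and $Y_j$ is in the promise for $j\le k=\lfloor N/(2c)\rfloor$. If $Q(Y_k)$ missed $P(Y_j)$ for some $j<k$, then the runs on $Y_j$ and $Y_k$ would both be consistent with $Y_k\cup P(Y_j)$. Their outputs differ, so this is impossible. Hence $q\ge k$, which gives $q=\Omega(\sqrt N)$.

For $\FIND_{N,d}$, take $m=\lfloor N/d\rfloor$ disjoint sets $Y_1,\dots,Y_m$ of size $d$. For $i\ne j$, the runs on $Y_i$ and $Y_j$ cannot both be consistent with $Y_i\cup Y_j$. So $Q(Y_i)$ meets $Y_j$, or $Q(Y_j)$ meets $Y_i$. By averaging, some $Q(Y_i)$ meets at least $(m-1)/2$ of the other sets.
\end{proof}

\section{Other search problems}\label{sec:other}

In \cite{GIPS}, it is shown that randomized search with checkable solutions reduces to $\FIND$. The reduction fixes a short list of random seeds, as in Newman's theorem \cite{Newman}. We repeat it here to obtain general upper bounds.

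\begin{theorem}\label{thm:general}
Consider a search problem on $n$-bit inputs, possibly with a promise. Suppose that a randomized algorithm with $q$ queries finds a solution with probability at least $2/3$. Suppose also that whether a given answer is a solution can be decided with $v$ deterministic queries. Then the problem has a pseudo-deterministic $\NP$ proof with $O\big((q+v)\,n^{2/3}\log^3n\big)$ queries.
\end{theorem}

\begin{proof}
Draw $N=18(n+1)$ independent seeds for the algorithm. For an input $x$, let $Y(x)\subseteq[N]$ be the set of indices of seeds on which the algorithm outputs a solution. For each $x$ in the promise, Hoeffding's inequality gives $\Pr[\,|Y(x)|<N/2\,]\le e^{-N/18}<2^{-n}$. So we can fix the seeds such that $|Y(x)|\ge N/2$ for every $x$ in the promise.

Whether $i\in Y(x)$ can be decided with $q+v$ queries to $x$. The verifier simulates the verifier of Corollary \ref{cor:main} on $Y(x)$. If that verifier outputs $i$, it returns the answer of the algorithm on seed $i$, and otherwise it returns $\bot$. The only answer it can return is the solution given by seed $\varphi(Y(x))$.
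\end{proof}

As an example, take a random 3-CNF with $n$ variables and $64n$ clauses. By a Chernoff bound and a union bound, with high probability every assignment falsifies at least $1/16$ of the clauses. Finding a falsified clause is then a total search problem with $q,v=O(1)$. By Theorem \ref{thm:general}, a canonical falsified clause can be certified by reading $O(n^{2/3}\log^3n)$ variables.

The same reduction applies to communication. There, the prover sends one message to both parties, who then run a deterministic protocol. The cost is the length of the message plus the number of bits exchanged.

\begin{corollary}
Consider a two-party search problem in which each party holds $n$ bits. Suppose that a public-coin protocol with $q$ bits gives both parties a common solution with probability at least $2/3$, and that answers can be checked by a deterministic protocol with $v$ bits. Then the problem has a pseudo-deterministic $\NP$ protocol of cost $O\big((q+v+\log n)\,n^{2/3}\log^3n\big)$.
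\end{corollary}

\begin{proof}
Fix $N=18(2n+1)$ seeds as in the proof of Theorem \ref{thm:general}. The prover sends the certificate, using $O(\log n)$ bits for each of its positions. The parties check each position by exchanging at most $q+v$ bits.
\end{proof}

\section{Discussion and Open Problems}

\paragraph{Removing the Prover:} Does $\FIND$ have a pseudo-deterministic algorithm with $o(N)$ queries? Our verifier relies on the prover to point to ones that may be isolated among many zeros, and we do not know how to avoid this. If the conjecture of \cite{GIPS} is true, then by Corollary \ref{cor:main} its proof must show that certificates are harder to find than to check.

\paragraph{The Exponent of the Coloring Problem:} The answer now lies between $\Omega(\sqrt N)$ and $O(N^{2/3}\log^3N)$. Our construction balances three costs: the size $g$ of a guard, the number $\varepsilon N$ of borderline positions, and the number $d$ of ones shown. Up to logarithmic factors, Lemma \ref{lem:guards} needs their product to be at least $N^2$. Is some tradeoff of this form necessary for every coloring? That would identify the exponent as $2/3$.

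\paragraph{Strings with Few Ones:} For $d\le N^{2/3}$, the cost of a pseudo-deterministic proof for $\FIND_{N,d}$ lies between $\Omega(N/d)$ and $O(N\log^3N/\sqrt d)$. Closing this gap when $d$ is polylogarithmic may be an easier version of the previous question.

\paragraph{Explicit Colorings:} Our lists of guards are random and can be superpolynomially long. Is there a coloring with certificates of size $\widetilde O(N^{2/3})$ that can be checked in time $\widetilde O(N^{2/3})$? Such a coloring would carry our bounds from the query model over to uniform computation.

\begin{thebibliography}{99}

\bibitem{AGL}
H.~Aaronson, T.~Gur, and J.~Li.
Pseudo-deterministic quantum algorithms.
arXiv:2602.17647, 2026.

\bibitem{BBGJK}
K.~Balodis, S.~Ben-David, M.~G\"o\"os, S.~Jain, and R.~Kothari.
Unambiguous DNFs and Alon--Saks--Seymour.
In \emph{FOCS}, 2021.

\bibitem{BI}
M.~Blum and R.~Impagliazzo.
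Generic oracles and oracle classes.
In \emph{FOCS}, 1987.

\bibitem{CDM}
A.~Chattopadhyay, Y.~Dahiya, and M.~Mahajan.
Query complexity of search problems.
In \emph{MFCS}, 2023.

\bibitem{DGIM}
M.~Datar, A.~Gionis, P.~Indyk, and R.~Motwani.
Maintaining stream statistics over sliding windows.
\emph{SIAM Journal on Computing}, 31(6), 2002.

\bibitem{EGS}
P.~Erd\H{o}s, R.~L.~Graham, and E.~Szemer\'edi.
On sparse graphs with dense long paths.
\emph{Computers and Mathematics with Applications}, 1, 1975.

\bibitem{ES}
P.~Erd\H{o}s and J.~Spencer.
\emph{Probabilistic Methods in Combinatorics}.
Academic Press, 1974.

\bibitem{GG11}
E.~Gat and S.~Goldwasser.
Probabilistic search algorithms with unique answers and their cryptographic applications.
ECCC TR11-136, 2011.

\bibitem{GGH2}
M.~Goemans, S.~Goldwasser, and D.~Holden.
Doubly-efficient pseudo-deterministic proofs.
Preprint, 2019.

\bibitem{GGR}
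O.~Goldreich, S.~Goldwasser, and D.~Ron.
On the possibilities and limitations of pseudodeterministic algorithms.
In \emph{ITCS}, 2013.

\bibitem{GGH}
S.~Goldwasser, O.~Grossman, and D.~Holden.
Pseudo-deterministic proofs.
In \emph{ITCS}, 2018. Preprint, June 2017.

\bibitem{GIPS}
S.~Goldwasser, R.~Impagliazzo, T.~Pitassi, and R.~Santhanam.
On the pseudo-deterministic query complexity of NP search problems.
In \emph{CCC}, 2021.

\bibitem{HNOS}
L.~A.~Hemaspaandra, A.~V.~Naik, M.~Ogihara, and A.~L.~Selman.
Computing solutions uniquely collapses the polynomial hierarchy.
\emph{SIAM Journal on Computing}, 25(4), 1996.

\bibitem{Huang}
H.~Huang.
Induced subgraphs of hypercubes and a proof of the sensitivity conjecture.
\emph{Annals of Mathematics}, 190(3), 2019.

\bibitem{Newman}
I.~Newman.
Private vs.\ common random bits in communication complexity.
\emph{Information Processing Letters}, 39(2), 1991.

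\bibitem{Watson}
T.~Watson.
Pseudodeterminism and $\mathrm{MA}\ne\mathrm{NP}^{\mathrm{BPP}}$ in communication complexity.
arXiv:2608.26425, 2026.

\end{thebibliography}

\end{document}
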